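# Positive Birkhoff sections of pseudo-Anosov flows: a duality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asaoka, Bonatti and Marty characterized the Anosov flows that have a positive Birkhoff section. We solve the same problem for all transitive pseudo-Anosov flows, relative to any finite set $L$ of closed orbits. Either there is a Birkhoff section whose negative boundary lies on $L$, or there is a partial section with negative total boundary and zero intersection with $L$, and never both. A finite linear program decides which case occurs. When $L$ contains the singular orbits, the first case holds exactly when $L$ meets the interior of every negative periodic lozenge.

## 1. Introduction

Throughout, $\phi$ is a transitive pseudo-Anosov flow, possibly Anosov, on a closed connected oriented 3-manifold $M$.

A *partial section* is a compact surface $S$ in $M$ whose interior is embedded and transverse to $\phi$, and whose boundary components cover closed orbits. It is a *Birkhoff section* if it meets every orbit segment of some fixed length. A Birkhoff section without boundary is a *global section*.

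The flow co-orients $S$, so each boundary component is *positive* or *negative* according to whether it runs with or against the flow. A section is *positive* if its boundary is nonempty and all components are positive, and *negative* in the opposite case. As a 1-cycle, $\partial S=\sum m_\gamma\gamma$. We call $S$ *net negative* if all $m_\gamma\le 0$ and some $m_\gamma<0$. *Net positive* is defined likewise.

We write $S\cdot\gamma$ for the intersection number with a closed orbit $\gamma$. If $\gamma\subset\partial S$, we first push $\gamma$ off along its stable leaf (see §2).

In the oriented orbit space $\mathcal O$, stable leaves are drawn horizontally and unstable leaves vertically, as in [ABM]. A *negative lozenge* is an oriented foliated copy of $[0,1]^2\setminus\{(0,0),(1,1)\}$ whose four sides are complete rays. This is type $(+-)$ in [ABM]. It is *periodic* if its two corners are fixed by a nontrivial element of $\pi_1M$.

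### Previous results

* Asaoka, Bonatti and Marty [ABM] proved that an Anosov flow has a positive Birkhoff section if and only if it is $\mathbb R$-covered and positively twisted. They also showed that a positive Birkhoff section excludes negative partial sections.
* Marty [Ma1] showed that these flows are orbit equivalent to Reeb flows, and that the section can be chosen with one boundary component. For Anosov flows he also gave a criterion, by linking with invariant measures, for a multiple of a *given* combination of orbits to bound a Birkhoff section.
* For pseudo-Anosov flows, positivity is a hypothesis in the finiteness theorems of Zung [Zu] and Barthelmé–Tsang–Zung [BTZ]. The latter call a flow *positive relative to $L$* if it satisfies (a) below. They record two sources of examples: positively twisted Anosov flows, and flows without perfect fits. By Tsang [Ts], the latter are positive or negative relative to their singular orbits.
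* Bonatti and Iakovoglou [BI] gave sufficient conditions for surgeries of mixed signs on an Anosov suspension to be, or not to be, $\mathbb R$-covered.

I know of no earlier characterization of positivity for flows with singular orbits, or of relative positivity even for Anosov flows.

### New results

**Theorem 1.** *Let $L$ be a finite, possibly empty, set of closed orbits. Exactly one of the following holds.*

*(a) There is a Birkhoff section all of whose negative boundary components lie on $L$.*

*(b) There is a net negative partial section $S$ with $S\cdot\ell=0$ for every $\ell\in L$.*

*Moreover, (a) holds if and only if the finite rational linear system (P) of §5 has a solution. This system is built from one Markov partition and finitely many linking numbers.*

**Theorem 2.** *Suppose that $L$ contains all singular orbits. Then (a) holds if and only if every negative periodic lozenge contains a lift of an orbit of $L$ in its interior.*

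For $L=\emptyset$, Theorem 2 is a reformulation of the main theorem of [ABM], and we quote that case. Theorem 1 is proved independently of it.

**Corollary 3.**

1. *The flow has a positive Birkhoff section if and only if it has a net positive partial section and no net negative one. It has a global section if and only if it has neither.*
2. *Let $\phi$ be Anosov and $L\neq\emptyset$. Some Goodman–Fried surgery on $L$ is positively twisted $\mathbb R$-covered if and only if $L$ meets the interior of every negative periodic lozenge. In that case every surgery whose coefficients are all sufficiently large works.*

The hypothesis on $L$ in Theorem 2 cannot be dropped. In §7 we give three flows without any lozenges: one has a positive Birkhoff section, one has a negative one, and in the third every Birkhoff section has boundary of both signs.

The difficulty in Theorem 1 is that the boundary is unknown and ranges over infinitely many orbits. Convex separation alone would give an invariant measure as the obstruction, not a surface. We show that it suffices to consider two finite-dimensional families of links, given by interval exchanges, and that their linear programs are dual to each other.

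## 2. Homology classes of sections

A *class* is an element $u\in H_2(M,\Gamma;\mathbb Q)\cong H^1(M\setminus\Gamma;\mathbb Q)$, where $\Gamma$ is a finite set of closed orbits that we may enlarge at will. Its boundary is $\partial u=\sum m_\gamma\gamma$, where $m_\gamma$ is the value of $u$ on the counterclockwise meridian of $\gamma$. Every null-homologous rational combination of closed orbits is the boundary of a class, unique up to $H^1(M;\mathbb Q)$.

A *degeneracy curve* $d_\gamma$ is a closed curve near $\gamma$ in one of its stable half-leaves, running $k\geq1$ times along $\gamma$. Put $u(\gamma)=u(d_\gamma)/k$. For $\gamma\notin\Gamma$ this is the usual evaluation. If $u$ is the class of $S$, it defines $S\cdot\gamma$.

The following is the linking equation of [ABM, §3.1].

**Lemma 4.** *For any two classes, $u(\partial u')=u'(\partial u)$.*

*Proof.* The product $u\smile u'$ evaluates to zero on the boundary of the exterior of $\Gamma$. On each boundary torus use the basis formed by the meridian and $d_\gamma/k$. This gives $\sum_\gamma\big(u(\gamma)m'_\gamma-m_\gamma u'(\gamma)\big)=0$. ∎

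We use the following standard model, due to Fried [Fr1] and Brunella [Br]. The flow has a connected Birkhoff section $S_0$; let $u_0$ be its class. Suppose that $\Gamma\ne\emptyset$ contains $\partial S_0$ and the singular orbits. Then the flow on $M\setminus\Gamma$ is orbit equivalent to the suspension of a pseudo-Anosov map $f$ of a punctured surface.

Blowing up the punctures to circles of directions gives a compact surface $F$ and a smooth suspension flow $\psi$ on its mapping torus $X$. The closed orbits on $\partial X$ are parallel to degeneracy curves. A compact properly embedded surface in $X$ transverse to $\psi$ blows down, after isotopy, to a partial section in the same class; see also [ABM, §3.2]. A cross-section of $\psi$ blows down to a Birkhoff section whose boundary components on any one orbit have the same sign.

The next proposition is a variant of known results on transverse surfaces (see [LMT, Ma2] and their references to Fried and Mosher). We prove the form we need.

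**Proposition 5.** *If $u(\gamma)\ge0$ for every closed orbit $\gamma$, then a positive multiple of $u$ is represented by a surface in $X$ transverse to $\psi$. If the same inequalities hold for $u-\eta u_0$, for some rational $\eta>0$, the surface can be taken to be a cross-section.*

*Proof.* Fix a Riemannian metric on $F$. An *$\epsilon$-chain* is a sequence $x_i\in F$ with $x_{i+1}$ within $\epsilon$ of $f(x_i)$. It defines a path in $X$.

*Step 1: for small $\epsilon$, each closed $\epsilon$-chain is freely homotopic in $X$ to a closed orbit of $\psi$.*

Work in the universal cover of $F$. In flat coordinates, $f(a,b)=(a/\kappa,\kappa b)$ with $\kappa>1$. Fix a small $\rho>0$, and let $Q(x)$ be the square of half-side $\rho$ centred at $x$, cut as follows when $x$ is within sup-distance $\rho$ of a puncture. Let $(a,b)$ be the position of $x$ relative to the puncture, or its direction if $x\in\partial F$.

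* If $|a|\ge|b|$, cut along the vertical line through the puncture.
* If $|a|<|b|$, cut along the horizontal line through the puncture.

Keep the part containing $x$. Then $Q(x)$ has no puncture in its interior.

Suppose that $y$ is sufficiently close to $f(x)$. Then the horizontal extent of $fQ(x)$ lies in that of $Q(y)$, and its vertical extent contains that of $Q(y)$. Without cuts this is clear. If $Q(y)$ is cut vertically, the direction of $f^{-1}(y)$ satisfies $|b|\le\kappa^{-2}|a|$. So $x$ lies in the same horizontal sector, and $Q(x)$ lies on the same side of the cut. A horizontal cut of $Q(x)$ is treated symmetrically. The other cuts only help the inclusions.

A closed chain therefore determines a point $z$ with $f^i(z)\in Q(x_i)$, fixed by the composite affine return map. If $z$ is not a puncture, its orbit is homotopic to the chain. If $z$ is a puncture, it lies on $\partial Q(x_0)$. The return map then cannot reverse the axes, so it fixes a prong at $z$. This gives the required closed orbit on $\partial X$.

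*Step 2: the surface.*

Scale $u$ to be integral. Let $\hat X$ be the associated $\mathbb Z$-cover, with deck generator $\tau$ and a continuous function $h$ satisfying $h\circ\tau=h+1$. Let $\hat F$ be the preimage of $F$, with return map $\hat f$.

By transitivity, every $\epsilon$-chain can be closed up with boundedly many further steps. By Step 1, $h$ therefore drops by at most a constant $C$ along any lifted chain.

Let $A\subset\hat F$ be the set of endpoints of chains starting in $\{h>0\}$. Then $\{h>0\}\subset A\subset\{h>-C\}$ in $\hat F$, and $A$ contains the $\epsilon$-neighbourhood of $\hat f(A)$. Choose a smooth $g:\hat F\to[0,1]$ equal to $1$ on $\hat f(A)$ and to $0$ off $A$. Then $g(x)>0$ implies $g(\hat fx)=1$.

Interpolate $g$ linearly along flow segments, and convolve along the flow with a bump function. The resulting smooth function $G$ is nondecreasing along orbits, with positive derivative wherever $0<G<1$. It equals $0$ for $h\ll0$ and $1$ for $h\gg0$. Hence
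$$\Theta=\sum_{k\in\mathbb Z}G\circ\tau^k \pmod 1$$
defines a smooth map $X\to\mathbb R/\mathbb Z$ representing $u$. Its derivative along $\psi$ is nonnegative, and positive where $\Theta\neq0$. So $\Theta^{-1}(1/2)$ is the required surface.

For the last assertion, apply this to a multiple of $u-\eta u_0$ and add the corresponding multiple of the fibration $X\to\mathbb R/\mathbb Z$. The sum has positive derivative along $\psi$ everywhere. ∎

## 3. Linking numbers in a Markov partition

Fix a Markov partition of $\phi$ (see [Ia] for existence). We use its standard properties in the following form.

There is a finite strongly connected directed graph $(V,E)$ whose vertices are disjoint transverse rectangles $R\cong[0,1]^2$, with positively oriented coordinates. For an edge $e:R\to R'$, a full-width horizontal strip $H_e\subset R$ flows onto a full-height vertical strip $V_e\subset R'$, sweeping out a box. The horizontal strips tile each rectangle, and so do the vertical strips. The boxes cover $M$, and their interiors are disjoint from each other and from the rectangles. The map $H_e\to V_e$ preserves both coordinate directions ($\varepsilon_e=1$) or reverses both ($\varepsilon_e=-1$). Bi-infinite edge paths code all orbits, finite-to-one.

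Cut the rectangles along the horizontal segments through the points of $L$, and separate the pieces slightly along the flow. The flow carries these segments into one another, so the result is again a Markov partition. We may thus assume that **$L$ meets rectangles only in their horizontal sides.**

A *cycle* $\delta$ is a closed edge path, of length $|\delta|$. It codes a positive multiple $[\delta]$ of a closed orbit, and every closed orbit occurs in this way. We write $u(\delta)$ for $u([\delta])$. The vector $w(\delta)\in\mathbb Z^E$ counts the edges of $\delta$. These notations extend linearly to rational combinations of cycles. The vectors $w(\delta)$ span the space of *circulations*, the edge weights with equal inflow and outflow at each vertex.

For edges $e\ne f$ leaving the same rectangle, put $\alpha(e,f)=1$ if $H_e$ is above $H_f$, and $-1$ otherwise. For edges $e\neq f$ entering the same rectangle, put $\beta(e,f)=1$ if $V_e$ is to the right of $V_f$, and $-1$ otherwise. All other entries of the antisymmetric matrices $\alpha$ and $\beta$ are zero.

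The *points* of $\delta$ are the $|\delta|$ periodic sequences $x=(x_i)_{i\in\mathbb Z}$ obtained by choosing a starting position. The point $x$ lies at the rectangle where $x_0$ starts. Distinct periodic sequences have distinct futures. If $x\ne y$ lie at the same rectangle and $k\ge0$ is least with $x_k\neq y_k$, put
$$\omega(x,y)=\varepsilon_{x_0}\cdots\varepsilon_{x_{k-1}}\,\alpha(x_k,y_k).$$
Put $\omega(x,x)=0$. When the coded points have different heights, $\omega(x,y)=1$ means that $x$ is above $y$. Define a symmetric bilinear form on combinations of cycles by
$$s(\mu,\delta)=\sum_{x\in\mu,\ y\in\delta}\beta(x_{-1},y_{-1})\,\omega(x,y),$$
where the sum is over pairs at a common rectangle.

**Lemma 6.** *For each cycle $\delta$ there are cycles $\delta_n$, eventually avoiding any given finite set of closed orbits, such that for each fixed $\mu$ and $u$,*
$$w(\delta_n)=nw(\delta)+O(1),\quad s(\mu,\delta_n)=ns(\mu,\delta)+O(1),\quad u(\delta_n)=nu(\delta)+O(1).$$

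*Proof.* Choose a closed path $\eta$ such that $\cdots\delta\delta\eta\delta\delta\cdots$ is not periodic, and put $\delta_n=\delta^n\eta$. The least periods tend to infinity, and the first estimate is clear.

Choose $K$ so that distinct points of $\mu$ and $\delta$ differ at some index in $[0,K]$. All but boundedly many points of $\delta_n$ agree with the corresponding point of $\delta$ on $[-1,K]$. These contribute the same terms to $s$, which gives the second estimate.

Apart from a segment of bounded length, $[\delta_n]$ stays near $[\delta]$ without crossing its local stable or unstable half-leaves. There it runs parallel to a degeneracy curve. The remaining segment converges to a segment of a homoclinic orbit, which misses $\Gamma$. This gives the third estimate. ∎

The next formula is in the spirit of the template computations of Birman–Williams [BW] and of the linking form in [Ma1].

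**Lemma 7.** *If $\partial u=[\mu]$, there is $c\in\mathbb Q^E$ such that for every cycle $\delta$,*
$$4u(\delta)=s(\mu,\delta)+c\cdot w(\delta).$$

*Proof.* By Lemma 6 we may exclude finitely many orbits $[\delta]$. A leaf contains at most one closed orbit. So we may assume that $[\delta]$ avoids $\Gamma$, the leaves through the orbits of $\mu$, and the leaves containing sides of rectangles.

For $x=(a,b)\in R$, let $\pi(x)$ be the path $(0,0)\to(0,b)\to(a,b)$. For $x\in H_e$, let $\sigma(x)$ be the orbit segment to its image $x'=(a',b')\in V_e$.

The left side of $H_e$ flows to a side $\{a_e\}\times[0,1]$ of $V_e$. This is the left side if $\varepsilon_e=1$ and the right side otherwise. Let $z_e\in H_e$ be the point with image $z_e'=(a_e,0)$, and put $C_e=\pi(z_e)+\sigma(z_e)-\pi(z_e')$.

Flowing $\pi(x)-\pi(z_e)$ into the next rectangle shows that
$$\pi(x)+\sigma(x)-\pi(x')-C_e=\partial\big([0,a_e]\times[0,b']\big)+\partial(\text{flow strips}).$$
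For $x\in\mu$, the strips lie in leaves that $[\delta]$ avoids. Sum over the points of $\mu$. We find that $u$ is represented by these rectangles, these strips, and a 2-chain with boundary $\sum_e w_e(\mu)C_e$.

The union $U$ of the open rectangles and open boxes misses every $C_e$. In $U$, the loop $[\delta]$ is homotopic to a concatenation of fixed paths, one for each of its edges. So its intersection number with the last 2-chain is linear in $w(\delta)$.

It remains to count the pairs $x\in\mu$, $y\in\delta$ with $y$ below $x$ and to the left of $a_e$, where $e=x_{-1}$. With $f=y_{-1}$, four times this count is
$$\sum_{e\ne f}(1+\beta(e,f))(1+\omega(x,y))+\sum_{e=f}(1-\varepsilon_e)(1+\omega(x,y)).$$
Up to terms linear in $w(\delta)$, this equals
$$s(\mu,\delta)+\sum_{\text{all pairs}}\omega(x,y)-\sum_{e=f}\varepsilon_e\,\omega(x,y).$$
Shifting back one step turns the last sum into $\sum_{x_0=y_0}\omega(x,y)$. The difference of the two sums is therefore $\sum\alpha(x_0,y_0)$, which is linear in $w(\delta)$. ∎

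**Corollary 8.** *A positive multiple of $u$ is the class of a partial section if and only if $u(\delta)\ge0$ for all cycles $\delta$. A positive multiple is the class of a Birkhoff section if and only if $\inf_\delta u(\delta)/|\delta|>0$.*

*Proof.* For orbits outside the boundary of a section, the inequalities follow by counting intersections. Lemma 6 extends them to all cycles. Conversely, Lemma 7 gives $u_0(\delta)\le C|\delta|$, so Proposition 5 applies in both cases. ∎

Let $Z$ be the space of rational circulations whose class in $H_1(M;\mathbb Q)$ vanishes. For null-homologous $\mu$ and $\nu$, choose $u$ with $\partial u=[\mu]$. The linking number $u(\nu)$ does not depend on this choice. The quantity $4u(\nu)-s(\mu,\nu)$ is symmetric by Lemma 4, and it depends on $\nu$ only through $w(\nu)$ by Lemma 7. So it defines a symmetric bilinear form $B$ on $Z$:
$$B(w(\mu),w(\nu))=4u(\nu)-s(\mu,\nu).$$

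For each $\ell\in L$ choose a cycle $\hat\ell$ coding it. Each point $x$ of $\hat\ell$ lies on a top or bottom side, so $\omega(x,y)$ is independent of $y\ne x$. Hence there is $k_\ell\in\mathbb Z^E$ with
$$s(\hat\ell,\delta)=k_\ell\cdot w(\delta)\quad\text{for all cycles }\delta.\tag{1}$$

## 4. Two dual families of links

For circulations $w$ and $v$, put
$$N(w,v)=\sum_{e,f}|\beta(e,f)|\,w_ev_f=\sum_{e,f}|\alpha(e,f)|\,w_ev_f.$$
Both sums equal $\sum_Rw_Rv_R-\sum_ew_ev_e$, where $w_R$ is the total weight through $R$.

Let $w\ge0$ be a circulation. A pair $(t,r)\in\mathbb Q^V\times\mathbb Q^E$ is *admissible for $w$* if $|r_e|\le w_e$ for all $e$. For an edge $e:R\to R'$ and a circulation $v\geq0$, define
$$d_e^\pm(w;t,r)=|t_R-(\alpha w)_e-r_e|+|t_{R'}\mp(\beta w)_e-\varepsilon_er_e|,$$
$$D^\pm(w,v)=\min_{(t,r)\text{ admissible}}\ \sum_ev_e\,d^\pm_e(w;t,r).$$
This minimum is the value of a linear program. For fixed $w$, it is the minimum of finitely many rational linear functions of $v$.

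**Lemma 9.** *For each integral circulation $w\ge0$ and each sign, there is a sum of cycles $\mu_w^\pm$ with edge weights $w$ such that, for all admissible $(t,r)$ and all cycles $\delta$,*
$$\pm s(\mu^\pm_w,\delta)\ \ge\ N(w,w(\delta))-\sum_ew_e(\delta)\,d_e^\pm(w;t,r).$$

*Proof.* Divide $I_R=[-w_R,w_R]$ into $w_R$ cells of length $2$. For $e$ leaving $R$, the intervals
$$J_e=(\alpha w)_e+[-w_e,w_e]$$
tile $I_R$ in the order of the strips $H_e$. For $e$ entering $R$, the intervals
$$J'_e=\pm(\beta w)_e+[-w_e,w_e]$$
tile $I_R$ in the order of the strips $V_e$ for the sign $+$, and in the reverse order for the sign $-$.

The isometries $T:J_e\to J'_e$ given by $(\alpha w)_e+r\mapsto\pm(\beta w)_e+\varepsilon_er$ permute the cells. The cycles of this permutation give cycles in the graph. Let $\mu^\pm_w$ be their sum. Its points are the cells, and its edge weights are $w$.

There are $N(w,w(\delta))$ pairs of a cell $x$ and a point $y\in\delta$ at a common rectangle with $x_{-1}\ne y_{-1}$. Call such a pair *bad* if $\beta(x_{-1},y_{-1})\omega(x,y)=\mp1$. Then
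$$\pm s(\mu_w^\pm,\delta)=N(w,w(\delta))-2\,\#\{\text{bad pairs}\}.$$

Whenever $\delta$ enters $R$ by $e$ and leaves by $f$, draw the segment in $I_R$ from $\pm(\beta w)_e+\varepsilon_er_e\in J'_e$ to $(\alpha w)_f+r_f\in J_f$. The map $T$ sends the end of each segment to the start of the next. By the triangle inequality through $t_R$, their total length is at most $\sum_ew_e(\delta)d^\pm_e$.

Let $(x,y)$ be bad, and let $k\ge0$ be least with $x_k\ne y_k$. Project the segments at times $0,\dots,k$ to the cells $x,Tx,\dots,T^kx$ by nearest-point projection, and identify these cells by $T$. The projections join to a continuous path in one cell.

This path starts at an endpoint of the cell because $x_{-1}\neq y_{-1}$, and it ends at an endpoint because $x_k\ne y_k$. Badness says exactly that these are opposite endpoints. So the segments have total length at least $2$ inside these cells.

Each pair (cell, position in $\delta$) is used at most once in this count. Indeed, it determines $(x,y)$ by going backward until the incoming edges differ. Thus twice the number of bad pairs is at most the total length. ∎

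**Lemma 10 (duality).** *For circulations $w,v\ge0$,*
$$D^+(w,v)+D^-(v,w)\le2N(w,v).$$

*Proof.* Write
$$v_ed_e^+=\max_{|p_e|,|q_e|\le v_e}\Big(p_e\big((\alpha w)_e+r_e-t_R\big)+q_e\big((\beta w)_e+\varepsilon_er_e-t_{R'}\big)\Big).$$
By linear programming duality, we may exchange this maximum with the minimum over $(t,r)$. So there are $p,q$ with $|p_e|,|q_e|\le v_e$ such that
$$t'_R:=-\sum_{e\text{ leaving }R}p_e=\sum_{e\text{ entering }R}q_e$$
for each $R$, and
$$D^+(w,v)=\sum_fw_f\Big(\sum_e\alpha(e,f)p_e+\sum_e\beta(e,f)q_e-|p_f+\varepsilon_fq_f|\Big).$$
Put $r'=-p$, so that $(t',r')$ is admissible for $v$. For $f:R\to R'$ we have
$$t'_R-(\alpha v)_f-r'_f=\sum_{e\ne f\text{ leaving }R}\big(\alpha(e,f)v_e-p_e\big),$$
$$t'_{R'}+(\beta v)_f-\varepsilon_fr'_f=\sum_{e\ne f\text{ entering }R'}\big(q_e-\beta(e,f)v_e\big)+(q_f+\varepsilon_fp_f).$$
The summands have absolute values $v_e-\alpha(e,f)p_e$ and $v_e-\beta(e,f)q_e$. Hence
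$$d_f^-(v;t',r')\le\sum_e\big(|\alpha(e,f)|+|\beta(e,f)|\big)v_e-\sum_e\alpha(e,f)p_e-\sum_e\beta(e,f)q_e+|p_f+\varepsilon_fq_f|.$$
Multiply by $w_f$ and sum over $f$. ∎

## 5. Proof of Theorem 1

The unknowns of the system **(P)** are a rational circulation $w\ge0$, a pair $(t,r)$ admissible for $w$, and vectors $\lambda\in\mathbb Q^L$ and $c\in\mathbb Q^E$. The conditions are
$$z:=w+\sum_\ell\lambda_\ell\,w(\hat\ell)\in Z,\qquad c\cdot v=B(z,v)\ \text{ for all }v\in Z,\tag{P1}$$
$$g_e:=c_e+\sum_f|\beta(e,f)|w_f+\sum_\ell\lambda_\ell k_{\ell,e}-d_e^+(w;t,r)>0\ \text{ for all }e\in E.\tag{P2}$$
Each condition in (P2) amounts to four linear inequalities. The theorem follows from three implications.

**If (P) is solvable, then (a) holds.** Scale the solution so that $w$ is integral, and put $\mu=\mu_w^++\sum\lambda_\ell\hat\ell$. Since $z\in Z$, there is a class $u$ with $\partial u=[\mu]$.

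The linear term in Lemma 7 agrees with $c$ on $Z$. Their difference, as a function on circulations, therefore factors through $H_1(M;\mathbb Q)$. After changing $u$ by an element of $H^1(M;\mathbb Q)$, we may take the linear term to be $c$. Lemma 9 and (1) then give
$$4u(\delta)\ge g\cdot w(\delta)\ge(\min_eg_e)\,|\delta|.$$
By Corollary 8, a positive multiple of $u$ is the class of a Birkhoff section coming from a cross-section of $\psi$. The coefficients of $[\mu]$ outside $L$ are nonnegative, so (a) holds.

**If (a) holds, then (b) fails.** Suppose that $u$ and $u'$ are the classes of sections as in (a) and (b). By Corollary 8, $u$ is positive on all closed orbits, so $u(\partial u')<0$. The class $u'$ is nonnegative on all closed orbits and vanishes on $L$, so $u'(\partial u)\ge0$. This contradicts Lemma 4.

**If (P) is not solvable, then (b) holds.** Consider all vectors in $\mathbb Q^E$ that are coordinatewise at most $g$, for some choice of unknowns satisfying (P1). They form a rational polyhedral cone that misses the open positive orthant. By Farkas' lemma there is an integral vector $v\ge0$, $v\ne0$, with $g\cdot v\le0$ for every such choice.

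Take $c$ to be any vector annihilating $Z$, and all other unknowns zero. This shows that $v\in Z$. For general $w$ and $\lambda$, optimizing over $(t,r)$ now gives
$$B(z,v)+N(w,v)+\sum_\ell\lambda_\ell\,k_\ell\cdot v-D^+(w,v)\le0\quad\text{whenever }z\in Z.\tag{2}$$

Let $\nu=\mu_v^-$, and choose $u'$ with $\partial u'=-[\nu]$. By Lemma 7,
$$4u'(\delta)=c'\cdot w(\delta)-s(\nu,\delta),$$
where $c'\cdot z=-B(z,v)$ for $z\in Z$. For circulations $w\ge0$, put
$$\Phi(w)=c'\cdot w+N(w,v)-D^-(v,w).$$
This is a maximum of finitely many rational linear functions. Lemma 9 gives
$$4u'(\delta)\ge\Phi(w(\delta)).\tag{3}$$
If $z=w+\sum\lambda_\ell w(\hat\ell)$ lies in $Z$, then (1), Lemma 10 and (2) give
$$\Phi(w)+4\sum_\ell\lambda_\ell u'(\hat\ell)=-B(z,v)-\sum_\ell\lambda_\ell\,k_\ell\cdot v+N(w,v)-D^-(v,w)\ \ge\ 0.$$

Apply Farkas' lemma to the polyhedral cone $\{(w,\lambda,y):w\ge0,\ y\ge\Phi(w)\}$ and the linear constraint $[z]=0$ in $H_1(M;\mathbb Q)$. It yields $h\in H^1(M;\mathbb Q)$ such that
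$$\Phi(w)+4\sum_\ell\lambda_\ell u'(\hat\ell)+4h([z])\ge0$$
for all circulations $w\ge0$ and all $\lambda$.

Taking $\lambda=0$ and using (3) shows that $u'+h$ is nonnegative on all cycles. Taking $w=0$ shows that it vanishes on $L$. Its boundary is $-[\nu]\ne0$. Proposition 5 gives the section required in (b). ∎

## 6. Proof of Theorem 2

We use the following standard facts about the plane $\mathcal O$ (see [BM]).

* A stable and an unstable leaf meet at most once.
* A leaf contains at most one periodic point.
* A nontrivial element of $\pi_1M$ that preserves a leaf fixes a point of it. It expands one of the two leaves through that point and contracts the other.
* The set $\tilde L\subset\mathcal O$ of lifts of $L$ is closed and discrete.

A region is *free* if its interior misses $\tilde L$. A quadrant at a point is *positive* if it runs counterclockwise from a horizontal ray to a vertical ray (north-east or south-west). Otherwise it is *negative*. A *negative perfect fit* is an oriented foliated copy of $[0,1]^2\setminus\{(1,1)\}$ that does not extend to the missing corner.

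### Necessity

For Anosov flows this direction also follows from [ABM, §4]. A negative periodic lozenge is the projection of an immersed transverse annulus bounded by its corner orbits [Ba, BF]. Both boundary components are negative by [ABM, §3.2]; that computation takes place inside the lozenge, so it also applies to singular corners.

Suppose the lozenge is free. Then the interior of the annulus misses $L$. Near its boundary the annulus lies in open quadrants, so it also misses degeneracy curves close to $L$. Its class therefore vanishes on $L$, is nonnegative on closed orbits, and has negative boundary. By Proposition 5, (b) holds, so (a) fails.

### Sufficiency

If $L=\emptyset$, the flow is Anosov. By [Fe1], a non-$\mathbb R$-covered Anosov flow has periodic lozenges of both signs. A flow without negative periodic lozenges is thus a suspension or is positively twisted, and (a) follows from [ABM]. From now on, $L\ne\emptyset$.

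The first lemma is a signed and relative version of Fenley's result that perfect fits produce periodic lozenges [Fe2].

**Lemma 11.** *If there is a free negative perfect fit $Q$, there is a free negative periodic lozenge.*

*Proof.* Lifted Markov rectangles project to free rectangles in $\mathcal O$. Take a point $p$ inside the top side of $Q$, and follow its forward itinerary from below. This gives rectangles $R_0,R_1,\dots$, successively wider and thinner, each containing $p$ and the points just below it. Direct their axes like those of $Q$, and let $\xi_n\in(0,1]$ be the height of $p$ in $R_n$. After discarding initial terms, the bottom of each $R_n$ meets $Q$.

There are $n<n'$ and $g\in\pi_1M$ with $gR_n=R_{n'}$, preserving the directions, such that $\xi_{n'}\le\xi_n$. Otherwise the heights would strictly increase along the visits to each of the finitely many directed rectangles. The outgoing strip used at each would then be eventually constant. The itinerary would be eventually periodic and the heights would repeat, a contradiction.

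The element $g$ fixes a point $y\in R_n\cap R_{n'}$ and moves heights toward that of $y$. Since $\xi_{n'}\le\xi_n$, the point $y$ is not below $p$. Let $\rho$ be the downward ray from $y$, and $\sigma$ the adjacent ray to the right. Both are $g$-invariant. Parametrize $\rho$ by $(-\infty,0]$ so that $g(b)=b/2$.

Let $b_0<b_1\le0$ be the heights of the bottom of $R_n$ and of $p$. Since $\xi_{n'}>0$, we have $b_0/2<b_1$. The rectangle $R_n$ does not reach the right side of $Q$, since $Q$ does not extend to its corner. So $R_n\cup Q$ contains a free negative perfect fit
$$Q'=[0,1]\times[b_0,b_1]\setminus\{(1,b_1)\}$$
with left side on $\rho$.

Compare $Q'$ and $gQ'$ at their common heights $[b_0/2,b_1)$. If $gQ'$ extended strictly farther to the right, it would contain the missing corner of $Q'$, because $b_1\le b_1/2$. Hence $g$ induces an increasing map of the horizontal coordinate interval $[0,1]$ into itself.

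For small $a>0$, the vertical leaf $a$ meets $\sigma$, which $g$ expands. So $g(a)>a$ there. Let $a_*$ be the least positive fixed point of $g$. By iteration, the leaves $0<a<a_*$ all meet $\sigma$ and sweep it out.

The translates of $[0,a_*]\times[b_0,b_0/2]$ under powers of $g$ fit together into a free product region $[0,a_*]\times(-\infty,0)$. Its right side is a $g$-invariant open arc without fixed points. It is therefore a complete ray issuing from a fixed point $y'$ of $g$.

If $y'$ were at the upper end, the vertical leaves just left of $a_*$ would meet the stable leaf of $y'$ at points of $\sigma$. That leaf would contain the two periodic points $y$ and $y'$, which is impossible. So $y'$ is at the lower end. By iteration again, the leaves $0<a<a_*$ sweep out the leftward ray from $y'$. We have found a free negative lozenge with corners $y$ and $y'$. ∎

Now assume that there is no free negative periodic lozenge. By Lemma 11, there is no free negative perfect fit.

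**Lemma 12.** *Let $I$ and $J$ be horizontal and vertical segments from a common point, bounding a positive quadrant, with no points of $\tilde L$ in their interiors. Then they are the bottom and left sides of a free staircase*
$$[0,1]^2\setminus\bigcup_{i=1}^k(a_i,1]\times(b_i,1],\qquad k\ge0,$$
*whose concave corners $(a_i,b_i)\in(0,1)^2$ lie in $\tilde L$.*

*Proof.* Parametrize $I$ and $J$ by $[0,1]$. Let $\Omega\subset(0,1]^2$ consist of those $(a,b)$ for which $[0,a]$ and $[0,b]$ span a free rectangle. Since $\tilde L$ is discrete and contains the singular points, a free rectangle can be thickened across any side whose interior misses $\tilde L$.

We first show that $\Omega$ is closed in $(0,1]^2$. Suppose that $[0,a)\times[0,b)$ is spanned and free. Let $b'\in(0,b]$ be the supremum of the heights $b''\le b$ with $(a,b'')\in\Omega$. If $b'<b$, then $[0,a]\times[0,b']$ is spanned except possibly at its corner. The corner exists because there is no free negative perfect fit. We can then thicken upward, a contradiction. So $b'=b$. By symmetry, $[0,a]\times[0,b]$ is spanned except possibly at its corner, and again the corner exists.

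The union of these rectangles is therefore compact. So only finitely many points $(a_i,b_i)\in\Omega\cap(0,1)^2$ lie in $\tilde L$. Clearly $\Omega$ lies in the staircase that they define.

Conversely, let $(a,b)$ be a point of that staircase with $a,b>0$. The set of $t\in(0,1]$ with $(ta,tb)\in\Omega$ is nonempty and closed. It is open by thickening, so it contains $1$. ∎

**Lemma 13.** *Every negative quadrant at a periodic point $x$ contains a free rectangle with one corner at $x$ and the opposite corner in $\tilde L$.*

*Proof.* Draw the quadrant as the north-west one. In the surface model of §2, with $L\subset\Gamma$, every unstable half-leaf is dense. This remains true in each component of the orientation cover of the unstable foliation. Hence some upward vertical segment $J$, starting at a point $z\ne x$ of the westward ray of $x$, ends at a point of $\tilde L$.

Apply Lemma 12 to $I=[z,x]$ and $J$. The rightmost concave corner, or the top of $J$ if there is none, spans the required rectangle with $x$. ∎

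Suppose, for a contradiction, that (b) holds. Represent a multiple of its class by a surface $S\subset X$ transverse to $\psi$, where $L\subset\Gamma$. For $x\in\tilde\Gamma$, let $m_x\le0$ be the boundary coefficient of its orbit. We use a version of the drift argument of [ABM, §4].

*The surface near $L$.* Let $\ell\in L$. Since $S\cdot\ell=0$ and all intersections with orbits are positive, $S$ misses the closed orbits on the boundary torus of $\ell$. So it misses the local stable and unstable half-leaves of $\ell$.

In each quadrant $q$ at a lift of $\ell$, the boundary flow runs from the horizontal direction to the vertical direction. It crosses the lifted surface some number $k(q)\ge0$ of times. This motion is counterclockwise exactly in the positive quadrants, so
$$m_\ell=\sum_{q\text{ positive}}k(q)-\sum_{q\text{ negative}}k(q).\tag{4}$$

*An inequality for polygons.* Let $\Delta\subset\mathcal O$ be a disc bounded by horizontal and vertical sides. Suppose its vertices alternate between points of $\tilde L$ and convex corners occupying a positive quadrant. Each side lies in a leaf of a point of $\tilde L$, so it contains no other periodic point.

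Lift the counterclockwise boundary of $\Delta$ to a loop in $\tilde M$ as follows.

* Lift each horizontal side far in the future, into the local stable half-leaf of its endpoint in $\tilde L$.
* Lift each vertical side far in the past, into the corresponding local unstable half-leaf.
* At each vertex in $\tilde L$, join the lifts by paths in these half-leaves and a short meridional arc on the inner side of $\Delta$.
* At each other vertex, join the lifts by an orbit segment.

At the last kind of vertex the boundary passes from a vertical side to a horizontal one. So the orbit segments run forward in time and meet the lifted surface nonnegatively. In the complement of the lifts of $\Gamma$, the loop is homologous to the sum of the meridians of the points inside $\Delta$. Therefore
$$\sum_{x\in\tilde\Gamma\cap\operatorname{int}\Delta}m_x\ \ge\ \text{the intersection number of the meridional arcs with }S.\tag{5}$$

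*Step 1: $S$ has no boundary on $L$.* Let $q$ be a negative quadrant at a point of $\tilde L$, and apply (5) to the rectangle of Lemma 13. Its two meridional arcs run clockwise through $q$ and through another negative quadrant $q'$. Thus $0\ge k(q)+k(q')$, and $k(q)=0$.

Now (4) and $m_\ell\le0$ force $k=0$ on the positive quadrants too. So $S$ misses a neighbourhood of $L$, and the right side of (5) is always zero.

*Step 2: the contradiction.* Choose $x$ with $m_x<0$. By Step 1, $x\notin\tilde L$, so $x$ is regular. Lemma 13 gives rectangles in its north-west and south-east quadrants whose far corners lie in $\tilde L$.

Apply Lemma 12 to the sides of these rectangles that issue from $x$, once in the north-east quadrant and once in the south-west quadrant. The two rectangles and two staircases form a polygon $\Delta$ as above, with $x$ in its interior. The left side of (5) is then at most $m_x<0$, a contradiction.

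So (b) fails, and Theorem 1 gives (a). ∎

## 7. Corollary 3 and an example

*Proof of Corollary 3.* (1) Apply Theorem 1 with $L=\emptyset$ for both orientations of $M$. A global section excludes net positive and net negative sections. A positive Birkhoff section is itself net positive, and it excludes net negative sections. Conversely, if there is no net negative section, there is either a global section or a positive Birkhoff section. The existence of a net positive section distinguishes these two cases.

(2) If the lozenge condition holds, Theorem 2 gives a Birkhoff section that is positive away from $L$. By the surgery formula of [ABM, §2.5], all sufficiently large positive surgeries on $L$ make it positive along every orbit of $L$. The new flow is positively twisted by [ABM].

Conversely, a positively twisted flow obtained by surgery on $L$ has a positive Birkhoff section. Undoing the surgery gives (a), and Theorem 2 applies. ∎

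**Example.** Let $W$ be the exterior of the Whitehead link. Each component bounds a surface $\Sigma_i$ disjoint from the other. The classes $\Sigma_1$ and $\Sigma_2$ span the cone over a fibred face of the Thurston norm ball [Th]. By Fried [Fr2], both are nonnegative on the closed orbits of the pseudo-Anosov suspension flow with fibre $\Sigma_1+\Sigma_2$.

Fill both boundary tori so that the cores $\gamma_i$ become singular orbits. This gives a transitive pseudo-Anosov flow with $\partial\Sigma_i=m_i\gamma_i$. The degeneracy curve $d_i$ satisfies $\Sigma_i\cdot d_i>0$. Adding multiples of $d_i$ to the filling slope therefore lets us choose the sign of each $m_i$ without changing the number of prongs.

None of these flows has a lozenge. The interior of a lozenge contains no singular point, so it would lift to the flat universal cover of the punctured fibre. Near a missing corner it would be a flat rectangle with finite side lengths, and such a rectangle has its corner in the metric completion.

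If $m_1,m_2>0$, the fibre is a positive Birkhoff section. If $m_1,m_2<0$, it is a negative one, and there is no positive one. If the signs differ, Proposition 5 gives net positive and net negative partial sections. By Theorem 1, every Birkhoff section then has boundary components of both signs.
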